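\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\allowdisplaybreaks

\title{Monotonicity of the Hill--Kertz constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the number of i.i.d.\ observations affects the advantage of a
prophet over a gambler. Hill and Kertz (1982) found the sharp ratio $a_n$ for
each horizon $n$ and conjectured that it increases with $n$. We prove this
conjecture. Treating the horizon as a budget of time divided among periods, we
order the periods by their marginal effects and sign the transfer that turns $n$
equal periods into $n+1$. The same argument shows that the sharp additive
constants increase strictly, that the prophet regions are strictly nested, and
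that the ratio remains monotone when the prophet's horizon is a fixed multiple
of the gambler's. We also show that $a_n$ falls short of its limit by about
$0.44/n$.
\end{abstract}

\section{Introduction}

Prophet inequalities measure the cost of having to decide without knowing the
future. A gambler sees offers one at a time and must accept or reject each on the
spot, while a prophet sees all of them and takes the best. A seller who meets
buyers in sequence and an employer who interviews candidates in turn are both in
the gambler's position. When the $n$ offers are independent draws from a common
distribution, Hill and Kertz \cite{HK} found the largest possible ratio $a_n$
between the two expected payoffs. They computed it for many values of $n$ and
conjectured that it increases with $n$. In this paper, we prove their conjecture
and show that the same monotonicity holds for every sharp comparison between the
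two payoffs.

The difficulty lies in comparing neighboring horizons. Each offer can be written
as the maximum of $k$ i.i.d.\ offers. Revealing these one at a time hurts the
gambler and leaves the prophet unaffected, so $a_n\le a_{kn}$. This argument says
nothing about $n$ and $n+1$. In fact, holding fixed the distribution of the best
offer, the gambler can be strictly better off with $n+1$ offers than with
$n$.\footnote{Let the best offer take the values $0$, $1$ and $876/875$, with
cumulative probabilities $10^{-6}$, $1/64$ and $1$. If it is the maximum of two
i.i.d.\ offers, the gambler obtains $1.001$. If it is the maximum of three, she
obtains $1.001048\ldots$} So the conjecture does not follow from a comparison
made one distribution at a time.

Our approach resembles Goel's \cite{Goel} analysis of grading contests. There,
pooling ranks under a common grade redistributes a fixed budget of prizes. Its
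effect is found by ordering the marginal effects of the prizes and signing
transfers between them with a single-crossing lemma. We write the recursion that
determines $a_n$ as a function of $n$ period lengths that add up to one. Adding an
observation then amounts to pooling the entries of the vector
$(\frac1n,\dots,\frac1n,0)$ into $(\frac1{n+1},\dots,\frac1{n+1})$. Our objective,
unlike expected effort under linear costs, is not linear in this vector. We show
that its marginal effects are nevertheless ordered along the whole path between
the two vectors, and that the transfer therefore has a definite sign.

We use this comparison to obtain three results. First, $a_n<a_{n+1}$ for every
$n\geq2$, and this extends to a prophet whose horizon is any fixed multiple of the
gambler's. Second, for offers in $[0,1]$, the highest prophet payoff compatible
with a given gambler payoff in $(0,1)$ increases strictly with $n$. In particular,
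so does the largest difference between the two payoffs. This step needs a sharper
estimate of the effect of pooling, and we obtain it from two more applications of
single crossing. Third, we find the exact first-order rate at which $a_n$
approaches its limit.

\subsection*{Literature review}

The literature on prophet inequalities goes back to Krengel and Sucheston
\cite{KS}. For i.i.d.\ offers, Hill and Kertz \cite{HK} characterize the sharp
ratio and the sharp difference for each $n$ by a recursion. Kertz \cite{Kertz} uses
conjugate duality to describe the whole set of attainable payoff pairs, the prophet
region, and shows that $a_n$ converges to $a_\infty\approx1.3415$. Saint-Mont
\cite{SM} gives a simpler derivation of the region. Our Lemma \ref{lem:char} is
this characterization in a different parametrization, and we claim no novelty for
it.

More recent work is motivated by pricing, since the same constants govern the
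revenue of sequential posted prices relative to the optimal auction \cite{CFPV}.
Correa et al.\ \cite{CFHOV} give threshold rules that guarantee the fraction
$1/a_\infty\approx0.745$ for every $n$. Liu et al.\ \cite{Liu} and Jiang, Ma and
Zhang \cite{JMZ} give other derivations of this guarantee, and Brustle et al.\
\cite{BCDV} study gamblers and prophets with different horizons. Peng and Tang
\cite{PT} give a recent account of this line of work. These results identify the
worst case over all horizons, but do not order consecutive horizons. Halpern,
Psomas and Zhang \cite{HPZ}, who use the constants to bound the welfare of truthful
mechanisms, note that Kertz left their monotonicity unproved. To our knowledge, the
best comparisons available before this paper were $a_n\le a_{kn}$ and
$a_n\le a_\infty$. Our paper contributes the strict comparison between any two
horizons, for the ratio and for the entire region.

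The tools behind the approach are classical. Lemma \ref{lem:trick}, which is a form
of Lemma 3 in \cite{Goel}, is a version of Chebyshev's integral inequality. Signing
transfers by ordering partial derivatives is the Schur--Ostrowski criterion
\cite{MOA}. The second part of Lemma \ref{lem:B} is a special case of a comparison
between sums of exponential variables due to Bon and P\u{a}lt\u{a}nea \cite{BP}.
What is new here is the extension of the recursion to unequal periods and the
ordering of their marginal effects.

Section 2 sets up the model and collects some facts. Section 3 characterizes the
sharp inequalities and studies transfers between periods. Section 4 applies these
results to the comparison of horizons, and Section 5 concludes. The appendix
contains all proofs, which use no outside result on prophet inequalities.

\section{Model}

Offers $X_1,X_2,\dots$ are nonnegative and i.i.d., with a distribution function $F$
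that has finite mean. The gambler knows $F$, observes up to $n$ offers in order, and
accepts one of them. By backward induction, her optimal expected payoff is
$V_n=v_n$, where $v_0=0$ and
\begin{equation}\label{eq:dp}
v_{j+1}=\E[\max(X_1,v_j)]=v_j+\int_{v_j}^\infty(1-F(x))\,dx .
\end{equation}
A prophet who sees $m$ offers obtains
\[
M_m=\E\Big[\max_{i\le m}X_i\Big]=\int_0^\infty(1-F(x)^m)\,dx .
\]
We use the last expression to define $M_m$ for every real $m>1$.

The sharp ratio between the two payoffs is
\[
a(n,m)=\sup_F\frac{M_m}{V_n},
\]
where $F$ ranges over distributions with positive finite mean. The Hill--Kertz
constants are $a_n=a(n,n)$ for $n\ge2$. For distributions supported on $[0,1]$, we
also define
\[
d_n=\sup_F\,(M_n-V_n)\qquad\text{and}\qquad
\Gamma_n(x)=\sup\{M_n: V_n\le x\},\quad x\in[0,1].
\]
Thus $d_n$ is the sharp additive constant. The function $\Gamma_n$ is the upper
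boundary of the prophet region, whose lower boundary is the diagonal.

\subsection*{Notation and Facts}

Fix a number $\alpha>0$, and let
\[
f(t)=\alpha+t-t\ln t\qquad(t>0),\qquad f(0)=\alpha .
\]
This function is concave, with $f'(t)=-\ln t$, and $f\geq\alpha$ on $[0,1]$. For
$h\in[0,1)$ and $w\ge0$, let
\[
\Phi_h(w)=\eta^{1-h},\qquad\text{where}\quad \eta=\frac{w+\alpha h}{1-h}.
\]
We think of $\Phi_h$ as advancing a state $w$ through a period of length $h$. Note
that $\Phi_0$ is the identity.

\begin{lem}\label{lem:step}
If $w+h>0$, the following hold:
\begin{enumerate}
\item $\dfrac{\partial\Phi_h(w)}{\partial w}=\eta^{-h}$ and
$\dfrac{\partial\Phi_h(w)}{\partial h}=\eta^{-h}f(\eta)$.
\item If $h>0$, then $s\,\Phi_h(w)-w\le h\,(s^{1/h}+\alpha)$ for all $s\ge0$, with
equality at $s=\eta^h$.
\end{enumerate}
\end{lem}

Next is the single-crossing lemma.

\begin{lem}\label{lem:trick}
Let $\mu$ be a finite measure on an interval, and let $f_1,f_2$ be bounded measurable
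functions. Suppose $\int f_1\,d\mu=0$, and there is a point $c$ such that $f_1\ge0$
to the left of $c$ and $f_1\le0$ to the right of $c$. If $f_2$ is nonincreasing, then
\[
\int f_1f_2\,d\mu=\int f_1\cdot(f_2-f_2(c))\,d\mu\ \ge\ 0 .
\]
\end{lem}

Finally, the bounded case involves the function
\[
B(w,r)=1-\frac{rw-w^r}{r-1},\qquad w\in(0,1),\ r>1 .
\]

\begin{lem}\label{lem:B}
The following hold:
\begin{enumerate}
\item If $n\ge2$ and $r=\frac n{n-1}$, then
$B(w,r)=\max_{s\in[0,1]}\{1-s^n-nw(1-s)\}$. The maximum is attained at
$s=w^{1/(n-1)}$ and lies in $(0,1)$.
\item $B(e^{-y/\sqrt r},r)$ is strictly increasing in $y>0$ and nonincreasing in
$r>1$.
\end{enumerate}
\end{lem}

\section{Sharp inequalities}

In this section, we express the sharp inequalities through the maps $\Phi_h$, and then
ask what happens when time is moved from one period to another.

A \emph{schedule} is a vector $\bh=(h_1,\dots,h_N)\in[0,1)^N$ with $h_1>0$. It
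generates the sequence
\begin{equation}\label{eq:rec}
w_0=0,\qquad \eta_j=\frac{w_{j-1}+\alpha h_j}{1-h_j},\qquad
w_j=\Phi_{h_j}(w_{j-1})=\eta_j^{1-h_j},
\end{equation}
and we call $W(\bh)=w_N$ its \emph{outcome}. Once the state exceeds $1$, it stays
above $1$. Hence, if $W(\bh)\le1$, then
\begin{equation}\label{eq:order}
w_{j-1}\le\eta_j\le w_j\le1\quad\text{for all }j,\qquad
\text{and } w_{j-1}<\eta_j\text{ whenever }h_j>0 .
\end{equation}
We write $W_{n,m}(\alpha)$ for the outcome of $n$ periods of length $1/m$ each. These
equal schedules determine the sharp inequalities.

\begin{lem}\label{lem:char}
For any $n\ge2$ and real $m>1$, the following hold:
\begin{enumerate}
\item $W_{n,m}(\alpha)$ is continuous and strictly increasing in $\alpha$, with range
$(0,\infty)$. It equals $1$ at $\alpha=a(n,m)-1$.
\item For $\alpha>0$, let $\beta_n(\alpha)$ be the least $\beta\ge0$ such that
\begin{equation}\label{eq:line}
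M_n-V_n\le\alpha V_n+\beta(1-V_n)\quad\text{for all $F$ supported on }[0,1].
\end{equation}
Then $\beta_n(\alpha)=B\big(W_{n,n}(\alpha),\frac n{n-1}\big)$ if $\alpha<a_n-1$, and
$\beta_n(\alpha)=0$ otherwise.
\end{enumerate}
\end{lem}

For $m=n$, Equation \eqref{eq:rec} reads
$\eta_{j+1}=(n\eta_j^{(n-1)/n}+\alpha)/(n-1)$, which is the recursion of Hill and
Kertz. The lemma says that a higher outcome means a better guarantee for the gambler.
So we need to show that dividing the same total time into more periods lowers the
outcome. We use unequal schedules only to connect two equal ones, and we do not need
them to represent stopping problems.

\subsection{Lengthening periods}

We begin with the effect of lengthening a single period. Let
$\lambda_j=\partial W(\bh)/\partial h_j$, where the derivative is one-sided if $h_j=0$.

\begin{prop}\label{prop:marginal}
For any schedule $\bh$ and any period $j$,
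\[
\lambda_j=f(\eta_j)\prod_{i=j}^N\eta_i^{-h_i}.
\]
In particular, if $W(\bh)\le1$, then $\lambda_j>0$.
\end{prop}

The two factors pull in opposite directions. Extra time in a later period moves the
state faster, because $f$ is increasing on $(0,1]$. Extra time in an earlier period is
amplified by more of the factors $\eta_i^{-h_i}\ge1$. The effect of a transfer depends
on which of these forces is stronger.

\subsection{Increasing concentration}

The following result shows that amplification wins whenever the earlier period is at
least as long as the later one. So concentrating time in the early periods raises the
outcome.

\begin{thm}\label{thm:order}
Suppose $W=W(\bh)\le1$ and $h_1\ge h_2\ge\dots\ge h_N$, with $N\geq2$. The following
hold:
\begin{enumerate}
\item $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_N$, and $\lambda_1>\lambda_2$ if $h_2>0$.
\item $\lambda_{N-1}-\lambda_N\ge-W\ln W\cdot\dfrac{h_{N-1}-h_N}{1-h_{N-1}}$.
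\end{enumerate}
\end{thm}

To prove Theorem \ref{thm:order}, we measure the effects of periods $j$ and $j+1$ at the
state $w_j$ that separates them. We then show that the tangent to $f$ at $w_j$ yields a
lower bound for the first effect and an upper bound for the second.

We can now open a new period at the end of the schedule, and fill it with time taken
equally from the existing periods. This transfer changes sign once, while the marginal
effects are decreasing. Lemma \ref{lem:trick} therefore gives its sign.

\begin{thm}\label{thm:pool}
For any $n\ge2$ and $T\in(0,n)$, let $w=W_{n,\,n/T}(\alpha)$ and
$w'=W_{n+1,\,(n+1)/T}(\alpha)$. The following hold:
\begin{enumerate}
\item If $w\le1$, then $w'<w$.
\item If $T=1$ and $w<1$, then
$\sqrt{\frac{n+1}{n}}\,(-\ln w')>\sqrt{\frac{n}{n-1}}\,(-\ln w)$.
\end{enumerate}
\end{thm}

To prove the second part, we integrate the bound in Theorem \ref{thm:order} along the
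transfer. The bound is largest at the start, when the new period is still short, and
Lemma \ref{lem:trick} lets us replace this declining weight by its average.

\section{Horizons}

In this section, we apply Theorem \ref{thm:pool} to compare horizons, first for the ratio
and then for the whole prophet region.

\subsection{Ratio constants}

By Lemma \ref{lem:char}, the sharp ratio is determined by the value of $\alpha$ that brings
the outcome to $1$. Since pooling lowers the outcome, a longer horizon requires a larger
$\alpha$.

\begin{thm}\label{thm:ratio}
For every $n\ge2$,
\[
a_n<a_{n+1}.
\]
More generally, $a\big(n,\frac nT\big)<a\big(n+1,\frac{n+1}T\big)$ for every $T\in(0,n)$.
\end{thm}

The first statement is the conjecture of Hill and Kertz. The second covers a gambler who
sees $T$ times as many offers as the prophet. Scaling up both horizons in the same
proportion always makes her worst case strictly worse.

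The recursion also gives the speed of convergence. Let $\alpha_\infty\approx0.3415$ be the
unique value of $\alpha$ for which $\int_0^1dt/f(t)=1$. Then $a_\infty=1+\alpha_\infty$ is
the limit found by Kertz.

\begin{prop}\label{prop:rate}
As $n\to\infty$,
\[
a_n=a_\infty-\frac{\kappa+o(1)}{n},\qquad\text{where}\quad
\frac1\kappa=2\int_0^1\frac{dt}{(\alpha_\infty+t-t\ln t)^2}.
\]
\end{prop}

Numerically, $\kappa\approx0.44$. To prove Proposition \ref{prop:rate}, we compare the
recursion with the differential equation $\dot w=f(w)$. We find that $n$ periods of length
$1/n$ take the state as far as the differential equation does in time
$1+\frac1{2n}+o(\frac1n)$.

\subsection{Prophet regions}

The ratio $a_n$ is the slope of $\Gamma_n$ at the origin, so it describes only one point of
the boundary. Elsewhere, the horizon enters the formula in Lemma \ref{lem:char} twice. A
longer horizon lowers the outcome, which raises $\beta_n(\alpha)$. But it also lowers the
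parameter $r=\frac n{n-1}$, which reduces $\beta_n(\alpha)$. The following result shows that
the first effect always dominates.

\begin{thm}\label{thm:region}
For every $n\ge2$, the following hold:
\begin{enumerate}
\item $\beta_n(\alpha)<\beta_{n+1}(\alpha)$ whenever $0<\alpha<a_{n+1}-1$.
\item $\Gamma_n(x)<\Gamma_{n+1}(x)$ for every $x\in(0,1)$.
\item $d_n<d_{n+1}$.
\end{enumerate}
\end{thm}

To prove Theorem \ref{thm:region}, we use the variable $y=-\sqrt r\,\ln w$. Theorem
\ref{thm:pool} shows that $y$ increases with the horizon. Lemma \ref{lem:B} shows that, once
$B$ is written in terms of $y$, the rise in $y$ and the fall in $r$ both increase it. The
other two claims follow because $\Gamma_{n+1}$ is concave, and is thus determined by the
inequalities \eqref{eq:line}. Table \ref{table} illustrates the results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $2$ & $3$ & $4$ & $10$\\
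\hline\hline
$a_n$ & $1.172$ & $1.221$ & $1.248$ & $1.301$\\
\hline
$d_n$ & $0.063$ & $0.078$ & $0.085$ & $0.100$\\
\hline
\end{tabular}
\caption{Sharp constants from Lemma \ref{lem:char}, rounded. No proof uses these values.}
\label{table}
\end{table}

\section{Conclusion}

We study how the horizon affects the comparison between a gambler and a prophet who face
i.i.d.\ offers. Viewing the horizon as a budget of time, we find that earlier and longer
periods have larger marginal effects in the recursion behind the sharp inequalities. Adding
an observation moves time away from these periods. As a result, the Hill--Kertz constants
increase strictly with the horizon, and so does the upper boundary of the prophet region at
every interior point.

Our argument uses the fact that the gambler accepts a single offer, so that the recursion has
a one-dimensional state. We do not settle whether the sharp ratio is also monotone when both
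players may accept several offers.

\appendix

\section{Proofs for Section 2 (Model)}

\begin{proof}[Proof of Lemma \ref{lem:step}]
We have $\partial\eta/\partial w=1/(1-h)$, which gives the first derivative. Since
$w+\alpha=(1-h)(\eta+\alpha)$, we also have $\partial\eta/\partial h=(\eta+\alpha)/(1-h)$.
Therefore
\[
\frac{\partial\Phi_h(w)}{\partial h}=-\eta^{1-h}\ln\eta+\eta^{-h}(\eta+\alpha)=\eta^{-h}f(\eta).
\]
For the second claim, the weighted AM--GM inequality gives
\[
s\,\eta^{1-h}\le h\,s^{1/h}+(1-h)\eta=h\,s^{1/h}+w+\alpha h,
\]
with equality when $s^{1/h}=\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trick}]
The equality holds because $\int f_1\,d\mu=0$. The integrand $f_1\cdot(f_2-f_2(c))$ is
nonnegative, because its two factors have the same weak sign on each side of $c$ and the second
vanishes at $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
The function $s\mapsto1-s^n-nw(1-s)$ is strictly concave, and its derivative vanishes at
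$s=w^{1/(n-1)}<1$. Its value there is $1-nw+(n-1)w^r=B(w,r)$. This exceeds its value at $s=1$,
which is $0$. It is less than $1$ because $rw>w^r$.

For the second claim, let $\ell=-\ln w$ and $I_k=\int_0^\ell x^ke^{-(r-1)x}\,dx$. Then
$B=1-e^{-\ell}(1+I_0)$, and as a function of $(\ell,r)$,
\[
\frac{\partial B}{\partial\ell}=re^{-\ell}I_0>0,\qquad
\frac{\partial B}{\partial r}=e^{-\ell}I_1 .
\]
The first formula shows that $B$ is strictly increasing in $y$. Now fix $y$ and put
$\ell=y/\sqrt r$, so that $d\ell/dr=-\ell/(2r)$. Then
\[
\frac{dB}{dr}=e^{-\ell}\Big(I_1-\frac\ell2I_0\Big)
=-e^{-\ell}\int_0^\ell\Big(\frac\ell2-x\Big)e^{-(r-1)x}\,dx\le0,
\]
by Lemma \ref{lem:trick} with $f_1(x)=\frac\ell2-x$ and $f_2(x)=e^{-(r-1)x}$.
\end{proof}

\section{Proofs for Section 3 (Sharp inequalities)}

\begin{proof}[Proof of Lemma \ref{lem:char}]
For $h>0$, the value $\Phi_h(w)$ is continuous and strictly increasing in both $w$ and $\alpha$.
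By induction, $W_{n,m}(\alpha)$ is continuous and strictly increasing, tends to $0$ as
$\alpha\to0$, and tends to $\infty$ as $\alpha\to\infty$. Let $\alpha^*$ be the point where it
equals $1$. Fix $\alpha>0$, and let $w_j,\eta_j$ be given by \eqref{eq:rec} with all $h_j=1/m$.

\emph{Upper bound.} Fix $F$, and let $G_j=\int_{v_j}^\infty(1-F)$. By \eqref{eq:dp}, the interval
$[v_{j-1},v_j]$ has length $G_{j-1}$. The integral of $1-F$ over it is $G_{j-1}-G_j$, so the
integral of $F$ over it is $G_j$. By Lemma \ref{lem:step},
\[
F(x)\,w_j-w_{j-1}\le\frac{F(x)^m+\alpha}{m}.
\]
Integrate this over $[v_{j-1},v_j]$ and sum over $j=1,\dots,n$. The left side telescopes, and we get
\[
m\,w_nG_n\le\int_0^{V_n}F(x)^m\,dx+\alpha V_n .
\]
Since $M_m=V_n-\int_0^{V_n}F^m+\int_{V_n}^\infty(1-F^m)$, it follows that
\begin{equation}\label{eq:master}
M_m\le(1+\alpha)V_n+\int_{V_n}^\infty\Big[1-F(x)^m-m\,w_n(1-F(x))\Big]dx .
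\end{equation}
Equality holds if $F=\eta_j^{1/m}$ on $[v_{j-1},v_j)$ for each $j$.

If $\alpha\ge\alpha^*$, then $w_n\ge1$. The integrand in \eqref{eq:master} is then nonpositive,
because $1-s^m\le m(1-s)$ on $[0,1]$. Thus $a(n,m)\le1+\alpha^*$. When $m=n$, this also shows that
\eqref{eq:line} holds with $\beta=0$.

If $\alpha<\alpha^*$, $m=n$, and $F$ is supported on $[0,1]$, then the integrand vanishes for
$x\geq1$. By Lemma \ref{lem:B}, it is at most $B(w_n,\frac n{n-1})$ elsewhere. So \eqref{eq:line}
holds with this value of $\beta$.

\emph{Sharpness.} Let $\alpha<\alpha^*$, and put $s_j=\eta_j^{1/m}$. By \eqref{eq:order},
$0<s_1<\dots<s_n<1$. For a number $g_0>0$, define
\[
g_j=s_jg_{j-1},\qquad u_0=0,\qquad u_j=u_{j-1}+g_{j-1}\qquad(j=1,\dots,n).
\]
All these quantities are proportional to $g_0$, so we can choose $g_0$ such that
$u_n+g_n/(1-s_n)=1$. Let $F=s_j$ on $[u_{j-1},u_j)$, let $F=s_n$ on $[u_n,1)$, and let $F=1$ on
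$[1,\infty)$. This is a distribution function supported on $[0,1]$.

We have $\int_{u_n}^\infty(1-F)=g_n$, and the integral of $1-F$ over $[u_{j-1},u_j]$ is
$g_{j-1}-g_j$. Hence $\int_{u_j}^\infty(1-F)=g_j$ for all $j$, and \eqref{eq:dp} gives $v_j=u_j$.
So $0<V_n<1$, and equality holds in \eqref{eq:master}. Since $w_n=s_n^{m-1}$, this reads
\[
M_m-(1+\alpha)V_n=(1-V_n)\Big[1-s_n^m-m\,s_n^{m-1}(1-s_n)\Big].
\]
The bracket is positive by the strict convexity of $s^m$. Thus $a(n,m)>1+\alpha$ for every
$\alpha<\alpha^*$, and so $a(n,m)=1+\alpha^*$. When $m=n$, the bracket equals
$B(w_n,\frac n{n-1})$ by Lemma \ref{lem:B}, so no smaller $\beta$ satisfies \eqref{eq:line}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marginal}]
Since $h_1>0$, every $\eta_j$ is positive. By Lemma \ref{lem:step},
$\partial w_j/\partial h_j=\eta_j^{-h_j}f(\eta_j)$ and $\partial w_i/\partial w_{i-1}=\eta_i^{-h_i}$
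for $i>j$. The formula follows from the chain rule. If $W(\bh)\le1$, then $\eta_j\le1$ by
\eqref{eq:order}, and so $f(\eta_j)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Fix $j<N$. By Proposition \ref{prop:marginal},
\begin{equation}\label{eq:gap}
\lambda_j-\lambda_{j+1}=\Big[\eta_j^{-h_j}f(\eta_j)-f(\eta_{j+1})\Big]\prod_{i=j+1}^N\eta_i^{-h_i}.
\end{equation}
Write $w=w_j$, $\ell=-\ln w$ and $L=-\ln\eta_j$. Then $\ell=(1-h_j)L\ge0$ and
$f(w)=\alpha+w+w(1-h_j)L$. Using $e^x\ge1+x$, we get
\begin{align}
\eta_j^{-h_j}f(\eta_j)&=w(1+L)+\alpha e^{h_jL}\notag\\
&\ge w(1+L)+\alpha(1+h_jL)\notag\\
&=f(w)+\ell\,(w+\alpha)\,\frac{h_j}{1-h_j}.\label{eq:lower}
\end{align}
The inequality is strict if $h_j>0$ and $w<1$.

On the other hand, $f$ is concave with $f'(w)=\ell$, and
$\eta_{j+1}-w=(w+\alpha)h_{j+1}/(1-h_{j+1})$. Therefore
\begin{equation}\label{eq:upper}
f(\eta_{j+1})\le f(w)+\ell\,(w+\alpha)\,\frac{h_{j+1}}{1-h_{j+1}}.
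\end{equation}
Subtract \eqref{eq:upper} from \eqref{eq:lower}, and use
$w+\alpha=(1-h_{j+1})(\eta_{j+1}+\alpha)$. This shows that the bracket in \eqref{eq:gap} is at least
\begin{equation}\label{eq:bracket}
\ell\,(\eta_{j+1}+\alpha)\,\frac{h_j-h_{j+1}}{1-h_j}\ \ge\ 0 .
\end{equation}
Hence $\lambda_j\ge\lambda_{j+1}$. If $h_2>0$, then $w_1<\eta_2\le1$ by \eqref{eq:order}. In that
case \eqref{eq:lower} is strict for $j=1$, and so $\lambda_1>\lambda_2$.

For the second claim, take $j=N-1$. The product in \eqref{eq:gap} is $\eta_N^{-h_N}$, and
$\eta_N^{-h_N}(\eta_N+\alpha)\ge\eta_N^{1-h_N}=W$. Also $\ell=-\ln w_{N-1}\ge-\ln W\ge0$.
Substituting these bounds in \eqref{eq:gap} and \eqref{eq:bracket} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pool}]
For $\theta\in[0,\frac T{n+1}]$, let $h=(T-\theta)/n$, so that $0\le\theta\le h<1$ and $h>0$. Let
\[
\varphi(\theta)=W(\underbrace{h,\dots,h}_{n},\theta).
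\]
The function $\varphi$ is continuously differentiable, with $\varphi(0)=w$ and
$\varphi(\frac T{n+1})=w'$. Its derivative is $\varphi'=-\sum_{j=1}^{n+1}\delta_j\lambda_j$, where
$\delta=(\frac1n,\dots,\frac1n,-1)$.

Consider any $\theta$ with $\varphi(\theta)\le1$. By Theorem \ref{thm:order}, the $\lambda_j$ are
nonincreasing, and $\lambda_1>\lambda_n$ because $n\ge2$. The vector $\delta$ sums to zero and changes
sign once. Applying Lemma \ref{lem:trick} with the counting measure and $c=n$, we get
\[
-\varphi'(\theta)=\sum_{j=1}^{n+1}\delta_j(\lambda_j-\lambda_n).
\]
Every term is nonnegative, the first is positive, and the last equals $\lambda_n-\lambda_{n+1}$. So
the second part of Theorem \ref{thm:order} gives
\begin{equation}\label{eq:ode}
-\varphi'(\theta)>-\varphi(\theta)\ln\varphi(\theta)\cdot\frac{h-\theta}{1-h}\ \ge\ 0 .
\end{equation}
We now prove the two claims.

\begin{enumerate}
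\item Suppose $\varphi(0)\le1$. If $\varphi(\theta_1)>1$ for some $\theta_1$, let $\theta_0$ be the
largest point below $\theta_1$ with $\varphi(\theta_0)\le1$. Then $\varphi'(\theta_0)<0$ by
\eqref{eq:ode}, which contradicts $\varphi>1$ on $(\theta_0,\theta_1]$. Hence $\varphi\le1$
throughout. By \eqref{eq:ode}, $\varphi$ is strictly decreasing, and so $w'<w$.

\item Suppose $T=1$ and $w<1$. Then $\ell(\theta)=-\ln\varphi(\theta)$ is positive throughout, and
\eqref{eq:ode} becomes
\[
\frac{\ell'(\theta)}{\ell(\theta)}>\frac{1-(n+1)\theta}{n-1+\theta}.
\]
Apply Lemma \ref{lem:trick} on $[0,\frac1{n+1}]$, with $f_1(\theta)=\frac12-(n+1)\theta$ and
$f_2(\theta)=1/(n-1+\theta)$. We get
\[
\ln\frac{-\ln w'}{-\ln w}>\int_0^{\frac1{n+1}}\frac{1-(n+1)\theta}{n-1+\theta}\,d\theta
\ge\frac12\int_0^{\frac1{n+1}}\frac{d\theta}{n-1+\theta}=\frac12\ln\frac{n^2}{n^2-1}.
\]
Since $\frac{n^2}{n^2-1}=\frac n{n-1}\big/\frac{n+1}n$, this is the claim.\qedhere
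\end{enumerate}
\end{proof}

\section{Proofs for Section 4 (Horizons)}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $\alpha=a(n,\frac nT)-1$. By Lemma \ref{lem:char}, $W_{n,\,n/T}(\alpha)=1$. By Theorem
\ref{thm:pool}, $W_{n+1,\,(n+1)/T}(\alpha)<1$. Using Lemma \ref{lem:char} again, we get
$\alpha<a(n+1,\frac{n+1}T)-1$. The case $T=1$ is $a_n<a_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
We write $f_\alpha$ to show the dependence of $f$ on $\alpha$, and let
$\tau_\alpha(x)=\int_0^xdt/f_\alpha(t)$ for $x\in[0,1]$. The function $\alpha\mapsto\tau_\alpha(1)$ is
smooth and strictly decreasing from $\infty$ to $0$, so $\alpha_\infty$ is well defined. Put
$\alpha_n=a_n-1$. By Theorem \ref{thm:ratio}, $\alpha_n\ge\alpha_2>0$.

Take $\alpha=\alpha_n$ and $n$ periods of length $1/n$, so that $w_n=1$. For $t=\frac{j-1}n+s$ with
$s\in[0,\frac1n]$, define $x_n(t)=\Phi_s(w_{j-1})$. This is a continuous path from $x_n(0)=0$ to
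$x_n(1)=1$. Let $\eta=(w_{j-1}+\alpha_ns)/(1-s)$, which lies in $[\alpha_2s,1]$, and let $L=-\ln\eta$.
By Lemma \ref{lem:step}, $x_n'(t)=\eta^{-s}f_{\alpha_n}(\eta)\ge\alpha_2$ inside each period, and so
$\alpha_2t\le x_n(t)\le1$.

Writing $x=x_n(t)$, we have $\eta^{-s}f_{\alpha_n}(\eta)=x(1+L)+\alpha_ne^{sL}$ and
$-\ln x=(1-s)L$. Therefore
\[
\frac{d}{dt}\,\tau_{\alpha_n}(x_n(t))=1+e_n(t),\qquad
e_n(t)=\frac{sLx+\alpha_n(e^{sL}-1)}{f_{\alpha_n}(x)} .
\]
Since $0\le sL\le s\ln\frac1{\alpha_2s}$ and $s\le\frac1n$, the product $sL$ tends to $0$ uniformly in
$t$. It follows that, uniformly in $t$,
\[
e_n(t)=(1+o(1))\,s\,c_{\alpha_n}(x_n(t)),\qquad\text{where}\quad
c_\alpha(x)=\frac{(x+\alpha)(-\ln x)}{f_\alpha(x)}\le-\ln x .
\]
In particular, $e_n\to0$ uniformly, so $\tau_{\alpha_n}(x_n(t))=t+o(1)$. Taking $t=1$ gives
$\alpha_n\to\alpha_\infty$. It then follows that $x_n(t)$ converges to
$\xi(t)=\tau_{\alpha_\infty}^{-1}(t)$ for each $t$.

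The functions $c_{\alpha_n}(x_n(t))$ are dominated by $\ln\frac1{\alpha_2t}$, so they converge to
$c_{\alpha_\infty}(\xi(t))$ in $L^1(0,1)$. Moreover, $ns$ is the fractional part of $nt$. Its integral
against a fixed integrable function tends to half the integral of that function. With
$f=f_{\alpha_\infty}$, we conclude that
\[
n\big(\tau_{\alpha_n}(1)-1\big)=n\int_0^1e_n(t)\,dt\ \longrightarrow\
\frac12\int_0^1c_{\alpha_\infty}(\xi(t))\,dt=\frac12\int_0^1\frac{(x+\alpha_\infty)(-\ln x)}{f(x)^2}\,dx .
\]
Now $(x/f(x))'=(x+\alpha_\infty)/f(x)^2$. Integrating by parts, the last integral equals
$\int_0^1dx/f(x)=1$. Thus $\tau_{\alpha_n}(1)-1=(1+o(1))/(2n)$. Finally,
\[
\tau_{\alpha_n}(1)-1=\tau_{\alpha_n}(1)-\tau_{\alpha_\infty}(1)
=(\alpha_\infty-\alpha_n)\int_0^1\frac{dx}{f_{\alpha_n}(x)f(x)},
\]
and the integral on the right tends to $1/(2\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:region}]
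We take the three claims in turn.

\emph{Claim 1.} Since $\alpha<a_{n+1}-1$, Lemmas \ref{lem:B} and \ref{lem:char} give
$\beta_{n+1}(\alpha)>0$. If $\alpha\ge a_n-1$, then $\beta_n(\alpha)=0$ and we are done. Otherwise
$w=W_{n,n}(\alpha)<1$. Let
\[
w'=W_{n+1,n+1}(\alpha),\quad r=\tfrac n{n-1},\quad r'=\tfrac{n+1}n,\quad
y=-\sqrt r\,\ln w,\quad y'=-\sqrt{r'}\,\ln w' .
\]
Then $r'<r$, and $y'>y>0$ by Theorem \ref{thm:pool}. By Lemma \ref{lem:B},
\[
\beta_n(\alpha)=B\big(e^{-y/\sqrt r},r\big)<B\big(e^{-y'/\sqrt{r'}},r'\big)=\beta_{n+1}(\alpha).
\]

\emph{Claim 2.} We first note two properties of $\Gamma_k$, for any $k\ge2$. Constant offers show that
$\Gamma_k(x)\ge x$. Since $V_k\ge\E[X_1]$, Jensen's inequality gives
$1-M_k=\int_0^1F^k\ge(1-\E[X_1])^k\ge(1-V_k)^k$. Hence
\begin{equation}\label{eq:sandwich}
x\le\Gamma_k(x)\le1-(1-x)^k .
\end{equation}
Next, write $X_1=Q(U)$, where $U$ is uniform and $Q:[0,1]\to[0,1]$ is nondecreasing. The set of such $Q$
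is convex, and $M_k$ is linear in $Q$. Also $V_k$ is convex in $Q$, by induction on
$v_{j+1}=\E[\max(Q(U),v_j)]$. So $\Gamma_k$ is concave, and it is clearly nondecreasing.

Fix $x\in(0,1)$. A supporting line to $\Gamma_{n+1}$ at $x$ can be written as
$z\mapsto z+\alpha z+\beta(1-z)$. Evaluating it at $z=0$ and $z=1$ gives $\beta\ge0$ and $\alpha\ge0$. The
pair $(\alpha,\beta)$ satisfies \eqref{eq:line} for the horizon $n+1$, and
\begin{equation}\label{eq:support}
\Gamma_{n+1}(x)=x+\alpha x+\beta(1-x).
\end{equation}
Suppose $\alpha=0$. Then $\beta\ge\beta_{n+1}(\varepsilon)$ for every $\varepsilon>0$. By Lemma
\ref{lem:char}, $\beta_{n+1}(\varepsilon)\to1$ as $\varepsilon\to0$. So $\beta\ge1$ and
$\Gamma_{n+1}(x)\ge1$, which contradicts \eqref{eq:sandwich}. Thus $\alpha>0$.

For any $\alpha'>0$, the line $z\mapsto z+\alpha'z+\beta_n(\alpha')(1-z)$ is increasing, because
$\beta_n(\alpha')<1$. Hence \eqref{eq:line} implies
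\begin{equation}\label{eq:below}
\Gamma_n(x)\le x+\alpha'x+\beta_n(\alpha')(1-x).
\end{equation}
If $\alpha\ge a_{n+1}-1$, take $\alpha'=a_n-1$. Then $\alpha'<\alpha$ by Theorem \ref{thm:ratio}, and
$\beta_n(\alpha')=0\le\beta$. If $\alpha<a_{n+1}-1$, take $\alpha'=\alpha$. Then
$\beta_n(\alpha')<\beta_{n+1}(\alpha)\le\beta$ by Claim 1. In both cases, comparing \eqref{eq:below} with
\eqref{eq:support} gives $\Gamma_n(x)<\Gamma_{n+1}(x)$.

\emph{Claim 3.} By the definitions, $d_k=\sup_x(\Gamma_k(x)-x)$. The function $\Gamma_n(x)-x$ is concave and
nonnegative, and by \eqref{eq:sandwich} it tends to $0$ at both endpoints. So its supremum is attained at some
$x\in(0,1)$. By Claim 2,
\[
d_n=\Gamma_n(x)-x<\Gamma_{n+1}(x)-x\le d_{n+1}.\qedhere
\]
\end{proof}

\end{document}
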